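\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\def\scr{\mathcal}
\def\e{\varepsilon}
\def\bdy{\partial}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ph{\varphi}

\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title[A Converse to de Finetti's Domination Theorem]{A Converse to de Finetti's Domination Theorem for Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
A scoring rule grades an assignment of credences to events by its accuracy at each possible outcome. De Finetti showed for the quadratic rule that probability functions are undominated while every other forecast is strictly dominated, and this has been extended to large classes of proper rules. Since propriety is defined in terms of probability, one may suspect that other rules would support other laws of credence equally well. We prove a converse which limits this possibility. Suppose that a class of strictly monotone forecasts is preserved by maps between finite sample spaces, and that on each finite space it satisfies de Finetti's conclusion for some continuous truth-directed rule. Then, up to a single increasing change of scale, it is the class of all probability functions. The rules need not be proper, additive, convex, symmetric or differentiable. The proof uses Alexander duality and Smith's theory of finite group actions.
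\end{abstract}

\maketitle
\section{The main results}
A scoring rule says how accurate a forecast is at each outcome that might obtain. One forecast dominates another if it is more accurate whatever happens. De Finetti~\cite{deFinetti} found that under the quadratic rule the forecasts that escape domination are exactly the probability functions, and Joyce~\cite{Joyce98} made results of this kind the basis of an argument that rational credences obey the probability calculus. A standing objection is that the conditions imposed on the scoring rule already contain the conclusion, so that with other conditions some other calculus would have come out (see \cite{Hajek} and \cite[Chapter~11]{Norton}). Our aim is to find out which calculi can come out.

Throughout, $\Omega$ is a non-empty finite set of outcomes. A \textit{forecast} is a function from the subsets of $\Omega$ to $[0,1]$. The forecasts form a cube $\scr C(\Omega)$, and the probability functions form a simplex $\scr P(\Omega)$ in it. A \textit{scoring rule} is a function $s:\scr C(\Omega)\to\R^\Omega$, where $s(c)(\omega)$ is the accuracy of $c$ at $\omega$ and larger is better. (A rule that takes the value $-\infty$ may be replaced by $\exp s$, which does not affect continuity or any comparison of scores.) The rule is \textit{truth-directed} provided that $s(d)(\omega)>s(c)(\omega)$ whenever $d\ne c$ and
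$$
  |d(A)-1_A(\omega)|\le |c(A)-1_A(\omega)|\quad\text{for all }A\subseteq\Omega.
$$

Say that $d$ \textit{weakly dominates} $c$ if $s(d)\ge s(c)$ at every outcome, and that it \textit{strictly dominates} $c$ if $s(d)>s(c)$ at every outcome. Say that $s$ \textit{vindicates} a set $X\subseteq\scr C(\Omega)$ provided that:
\begin{enumerate}
\item[(V1)] no member of $X$ is weakly dominated by a different forecast, and
\item[(V2)] every forecast outside $X$ is strictly dominated by a member of $X$.
\end{enumerate}
De Finetti's theorem is that the Brier score $b(c)(\omega)=-\sum_A(c(A)-1_A(\omega))^2$ vindicates $\scr P(\Omega)$.

The theorem has been generalized along two main lines. The first assumes \textit{strict propriety}: for each probability $p$, the expectation $E_ps(c)$ is uniquely maximized at $c=p$. Predd, et al.~\cite{Predd} treated the continuous strictly proper rules that are \textit{additive}, i.e., sums of scores for single events. Additivity was removed by Pettigrew~\cite{Pettigrew}, Nielsen~\cite{Nielsen} and Pruss~\cite{PrussA}, and Pruss~\cite{PrussB} determined exactly how far continuity can be relaxed. In all these results probability is singled out in the hypothesis.

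The second line gives up propriety and keeps additivity. Lindley~\cite{Lindley} showed that if one adds up copies of a sufficiently regular single-event score, then the undominated forecasts turn into probabilities after a change of scale. Goodman, Nguyen and Rogers~\cite{GNR} developed this further, and also considered other ways of aggregating single-event scores. Norton~\cite{Norton} obtains non-additive credences by changing the exponent in the Brier score; for exponents greater than one these are again rescaled probabilities. We shall reach Lindley's conclusion with no assumption on the form of the rule. What takes the place of additivity is a few qualitative conditions on the laws being vindicated.

An outcome $\omega$ is \textit{null} for $c$ if $c(A\cup\{\omega\})=c(A)$ for all $A$. Given $f:\Omega\to\Omega'$, define $f_*c\in\scr C(\Omega')$ by $f_*c(A)=c(f^{-1}[A])$. A \textit{calculus} $\scr K$ assigns to each $\Omega$ a set $\scr K(\Omega)\subseteq\scr C(\Omega)$ of permitted forecasts, in such a way that for every $c\in\scr K(\Omega)$:
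\begin{enumerate}
\item[(C1)] $c(\varnothing)=0$, $c(\Omega)=1$, and $c(A)\le c(B)$ whenever $A\subseteq B$
\item[(C2)] if $c(\{\omega\})=0$ and $c(\Omega\backslash\{\omega\})=1$, then $\omega$ is null for $c$
\item[(C3)] $f_*c\in\scr K(\Omega')$ for every $f:\Omega\to\Omega'$.
\end{enumerate}
Condition (C3) says that a permitted forecast stays permitted when outcomes are renamed, when they are lumped together, and when null outcomes are adjoined. The probability functions form a calculus. So do the Dempster--Shafer belief functions, the lower probabilities, the upper probabilities, and the \textit{possibility measures}, i.e., the forecasts with $c(\varnothing)=0$, $c(\Omega)=1$ and $c(A\cup B)=\max(c(A),c(B))$.

Say that $\scr K$ is \textit{vindicable} provided that for each $\Omega$ some continuous truth-directed rule vindicates $\scr K(\Omega)$. The rules for different spaces need not be related.

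We need either one of two further conditions. A calculus is \textit{strictly monotone} provided that its members satisfy $c(A\cup\{\omega\})>c(A)$ whenever $\omega\notin A$ and $\omega$ is not null. It is \textit{Archimedean} provided that for each $\e>0$, if $\Omega$ is large enough, then for every $c\in\scr K(\Omega)$ there is an $\omega$ with $c(\{\omega\})<\e$ and $c(\Omega\backslash\{\omega\})>1-\e$. In other words, in a large enough lottery some ticket must be thought unlikely to win. Finally, a \textit{scale} is a continuous non-decreasing function $\ph$ from $[0,1]$ onto $[0,1]$.

\begin{thm}\label{th:main} For any calculus $\scr K$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\scr K$ is vindicable and Archimedean
\item[(b)] there is a scale $\ph$ such that $\scr K(\Omega)=\{\ph\circ p:p\in\scr P(\Omega)\}$ for every $\Omega$.
\end{enumerate}
The scale is unique. Moreover, $\scr K$ is vindicable and strictly monotone if and only if (b) holds with $\ph$ strictly increasing.
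\end{thm}

Thus a strictly monotone calculus has a domination theorem only if it is the probability calculus with the credence values relabeled. The scale cannot be eliminated, since relabeling by an increasing homeomorphism of $[0,1]$ preserves all the hypotheses. But little is needed to fix it, and then the two further conditions can be dispensed with.

\begin{cor}\label{cor:fair} If a vindicable calculus permits the uniform probability on every $\Omega$, then it is the probability calculus. The same is true if each $\scr K(\Omega)$ is convex.
\end{cor}

In particular, the belief functions and the lower probabilities are not vindicable. This much already follows from the dimension count in Lemma~\ref{lem:best}(a), and is akin to the impossibility theorem of Seidenfeld, Schervish and Kadane~\cite{SSK} for scoring imprecise forecasts.

The qualitative conditions by themselves are far from implying additivity. Consider the forecasts $c$ with $c(\varnothing)=0$ and $c(\Omega)=1$ for which there is a probability $p$ such that
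$$
   p(B)/2\le c(A\cup B)-c(A)\le 2p(B)
$$
for all disjoint $A$ and $B$. These form a strictly monotone Archimedean calculus which on $n$ outcomes has dimension $2^n-2$, the largest possible. Note also that we do not assume that the credence of a disjoint union, or of a complement, is a function of the credences of its constituents. Functional dependences of that sort are the starting point of derivations of probability in the tradition of Cox~\cite{Cox}. For strictly monotone calculi, Theorem~\ref{th:main} derives them from domination.

The geometry behind the Theorem is as follows. Two permitted forecasts cannot have scores that differ by a constant, and so the scoring rule embeds $\scr K(\Omega)$ in a Euclidean space of dimension $|\Omega|-1$. Truth-directedness implies that the boundary of the image comes only from forecasts with a null outcome. By induction, these forecasts make up something with the cohomology of a sphere, and the remaining permitted forecasts fill out the region inside it. The permutations of $\Omega$ act on this region. When $|\Omega|$ is a power of two, Smith theory shows that they have exactly one common fixed point. So the calculus contains exactly one fair lottery with $2^k$ tickets, and these lotteries calibrate the scale. Measuring credence against uniform partitions is a familiar idea (see, e.g., \cite[Chapter~3]{Savage}); what is new here is that the existence and uniqueness of fair lotteries follow from domination.

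Truth-directedness cannot be dropped. The point masses form a strictly monotone Archimedean calculus. If $\rho(c)$ is the distance in the maximum norm from $c$ to the nearest point mass, then the continuous rule $s(c)(\omega)=c(\{\omega\})-2\rho(c)$ vindicates them: the point mass at $\omega$ is the unique most accurate forecast at $\omega$, and any $c$ with $\rho(c)>0$ is strictly dominated by a nearest point mass. Nor can we drop both of the further conditions.

\begin{prp}\label{prp:poss} The calculus of possibility measures is vindicable, even by rules that are strictly concave at each outcome.
\end{prp}

We do not classify the vindicable calculi that fail to be Archimedean.

Finally, one may ask what can replace propriety in the direct theorem, where the sample space is fixed and probability is given in advance. For forecasts on the cells of a partition, Joyce~\cite[Theorem~2]{Joyce09} states that under a finite continuous truth-directed rule every non-probability is dominated, as long as no probability is weakly dominated by a non-probability. These conditions, as just formulated, are not enough. Let $u$ be the uniform probability on $\{1,2,3\}$, and let
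$$
    s(c)=b(\tfrac14c+\tfrac34u).
$$
This rule is continuous and truth-directed. For each probability $q$, the expectation $E_qs(c)$ differs by a constant from $-\sum_A(\frac14c(A)+\frac34u(A)-q(A))^2$. It thus has a unique maximizer, which no other forecast can weakly dominate. Each probability $p$ is the maximizer for $q=\frac14p+\frac34u$. But if $q$ gives weight $1/2$ to each of $1$ and $2$, then the maximizer has $c(\{1\})=c(\{2\})=1$. The same computation applies if only the singletons are forecast and scored.

The remedy is to count only the outcomes that a probability leaves open.

\begin{prp}\label{prp:direct} Let $s$ be continuous on $\scr P(\Omega)$. Suppose that for every probability $p$ and every forecast $c\ne p$ there is an $\omega$ with $p(\{\omega\})>0$ and $s(p)(\omega)>s(c)(\omega)$. Then $s$ vindicates $\scr P(\Omega)$.
\end{prp}

The hypothesis involves no expectations and follows from strict propriety, so this contains the domination theorem of \cite{Pettigrew,Nielsen,PrussA} for strictly proper rules.

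\section{Proofs}
Given a continuous rule $s$ and $z\in\R^\Omega$, let
$$
   \tau(z)=\max_{c\in\scr C(\Omega)}\ \min_{\omega\in\Omega}\,(s(c)(\omega)-z(\omega)),
$$
and say that $c$ is \textit{best against} $z$ if it attains the maximum. This is a standard device in vector optimization~\cite{PS}. The function $\tau$ is continuous and non-increasing. If $c_j$ is best against $z_j$, while $c_j\to c$ and $z_j\to z$, then $c$ is best against $z$. A forecast that is best against some $z$ is not strictly dominated.

In Lemmas \ref{lem:best}--\ref{lem:acyclic} and \ref{lem:lottery}, $\scr K$ is a vindicable calculus, $n=|\Omega|$, and $s$ is a continuous truth-directed rule that vindicates $\scr K(\Omega)$. Let $V$ be the quotient of $\R^\Omega$ by the constant functions, which has dimension $n-1$. Let $\pi:\R^\Omega\to V$ be the quotient map, and let $e$ be the restriction of $\pi\circ s$ to $\scr K(\Omega)$.

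Call a forecast \textit{regular} if it has no null outcomes. Write $\scr K^\circ(\Omega)$ for the set of regular members of $\scr K(\Omega)$, and $\bdy\scr K(\Omega)$ for the set of the others. For $E\subseteq\Omega$, let $\scr K_E$ consist of the members of $\scr K(\Omega)$ for which all outcomes outside $E$ are null. Then $\scr K_E\cap\scr K_{E'}=\scr K_{E\cap E'}$, and $\scr K_\varnothing$ is empty by (C1).

If $E\ne\varnothing$, let $i:E\to\Omega$ be the inclusion and let $r:\Omega\to E$ be any map that is the identity on $E$. By (C3), $i_*$ and $r_*$ are mutually inverse homeomorphisms between $\scr K(E)$ and $\scr K_E$. They do not change which members of $E$ are null.

\begin{lem}\label{lem:best}
(a)~The set $\scr K(\Omega)$ is non-empty and compact, and $e$ is a homeomorphism onto its image.
(b)~If $c$ is best against $z$, then $c\in\scr K(\Omega)$ and $s(c)\ge z+\tau(z)$, with equality at every outcome that is not null for $c$.
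(c)~If $x\in\scr K(\Omega)$, $z_j\to s(x)$, and $c_j$ is best against $z_j$, then $c_j\to x$.
\end{lem}

\begin{proof}
By (V1) and (V2), $\scr K(\Omega)$ is the set of forecasts that are not strictly dominated. This set is closed, and it contains every forecast that is best against something. If $e(x)=e(y)$, then one of $x$ and $y$ weakly dominates the other, so $x=y$. This gives (a), and all of (b) except the claim of equality.

Suppose that $\omega$ is not null for $c$ and that $s(c)(\omega)>z(\omega)+\tau(z)$. By (C2), either $c(\{\omega\})>0$ or $c(\Omega\backslash\{\omega\})<1$. Accordingly, obtain $d$ from $c$ by slightly lowering the first credence or slightly raising the second. By truth-directedness, $d$ is strictly more accurate than $c$ at every outcome other than $\omega$. If the change is small enough, the strict inequality at $\omega$ persists. Then $s(d)>z+\tau(z)$ everywhere, contrary to the definition of $\tau$.

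For (c), any subsequential limit $c$ of $(c_j)$ is best against $s(x)$. Since $\tau(s(x))\ge0$, it weakly dominates $x$, and so $c=x$ by (V1). As $\scr C(\Omega)$ is compact, $c_j\to x$.
\end{proof}

\begin{lem}\label{lem:open} The set $e[\scr K^\circ(\Omega)]$ is open in $V$.
\end{lem}

\begin{proof}
The forecasts for which a given outcome is not null form an open set. So if $x\in\scr K^\circ(\Omega)$ and $z$ is close enough to $s(x)$, then any $c$ that is best against $z$ is regular, by Lemma~\ref{lem:best}(c). By Lemma~\ref{lem:best}(b), $c\in\scr K^\circ(\Omega)$ and $e(c)=\pi(z)$. Since $\pi$ is an open map, the result follows.
\end{proof}

\begin{lem}\label{lem:nonempty} The set $\scr K^\circ(\Omega)$ is non-empty.
\end{lem}

\begin{proof}
Use induction on $n$. If $n=1$, the only forecast satisfying (C1) is regular. Let $n\ge2$ and fix $a\in\Omega$. By the induction hypothesis for $\Omega\backslash\{a\}$, there is an $x\in\scr K(\Omega)$ whose only null outcome is $a$. By Lemma~\ref{lem:best}(c), there is a $\delta>0$ such that if $z$ lies in
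$$
    U=\{z\in\R^\Omega:\|z-s(x)\|_\infty<2\delta\}
$$
and $c$ is best against $z$, then no outcome other than $a$ is null for $c$. By Lemma~\ref{lem:best}(b), we then have
\begin{equation}\label{eq:slack}
    s(c)=z+\tau(z)+w1_{\{a\}}
\end{equation}
for some $w\ge0$. Of any two forecasts that satisfy such an equation for the same $z$, one weakly dominates the other. So by (V1), $c=c(z)$ and $w=w(z)$ are determined by $z\in U$. The map $z\mapsto c(z)$ has a closed graph and takes values in a compact set. Hence it is continuous, and so is $w$. Also, $w(s(x))=0$.

Suppose that $0\le t\le w(z)$, and that $z$ and $z'=z+t1_{\{a\}}$ both lie in $U$. Then $\tau(z')\le\tau(z)$, while $s(c(z))\ge z'+\tau(z)$ by \eqref{eq:slack}. So $\tau(z')=\tau(z)$ and $c(z')=c(z)$, whence
\begin{equation}\label{eq:slide}
    w(z+t1_{\{a\}})=w(z)-t.
\end{equation}

Now take any $z$ with $\|z-s(x)\|_\infty<\delta$ and $w(z)<\delta$, and put $f(t)=w(z+t1_{\{a\}})$ for $0\le t\le\delta$. By \eqref{eq:slide}, $f$ vanishes at $w(z)$, and it has right derivative $-1$ at every $t<\delta$ where it is positive. If we had $f(\delta)>0$, then the continuous function $f$ would be decreasing from its last zero up to $\delta$, which is absurd. So $f(\delta)=0$, and \eqref{eq:slack} shows that $\pi(z+\delta1_{\{a\}})\in e[\scr K(\Omega)]$. The points $z$ under consideration form a non-empty open set. Thus $e[\scr K(\Omega)]$ has non-empty interior in $V$.

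On the other hand, $e[\bdy\scr K(\Omega)]$ is the union of the $n$ compact sets $e[\scr K_{\Omega\backslash\{\omega\}}]$. Each is homeomorphic to a subset of $\R^{n-2}$, by Lemma~\ref{lem:best}(a) for $\Omega\backslash\{\omega\}$, and so is nowhere dense in $V$ by invariance of domain. Their union is nowhere dense, and hence is not all of $e[\scr K(\Omega)]$.
\end{proof}

From now on, coefficients are in $\Z_2=\Z/2\Z$. We use \v Cech cohomology for compact sets and singular homology for manifolds, and a tilde marks reduced groups. A space is \textit{acyclic} if it has the groups of a point. We need two classical facts (see \cite{Bredon} and \cite[Chapter~6]{Spanier}).

The first is the \textit{nerve theorem}. If a compact metric space $X$ is the union of closed sets $X_1,\dots,X_n$, all of whose non-empty intersections are acyclic, then $X$ has the cohomology of the nerve of this cover. Moreover, if $X'=\bigcup_i X'_i$ is another such space with the same nerve, then any continuous $g:X'\to X$ with $g[X'_i]\subseteq X_i$ for all $i$ induces an isomorphism in cohomology. (The last statement follows by induction on $n$ from the Mayer--Vietoris sequence and the five lemma.)

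The second is \textit{Alexander duality}. If $X$ is a non-empty compact proper subset of the sphere $S^m$, then $\tilde H^i(X)\cong\tilde H_{m-1-i}(S^m\backslash X)$, naturally with respect to inclusions.

For $n\ge2$, let $S=V\cup\{\infty\}$, which is a sphere of dimension $n-1$, and let $\Sigma=e[\bdy\scr K(\Omega)]$.

\begin{lem}\label{lem:acyclic} The compact set $\scr K(\Omega)$ is acyclic, and $\scr K^\circ(\Omega)$ is an acyclic manifold without boundary. If $n\ge2$, then $S\backslash\Sigma$ has exactly two components, namely $e[\scr K^\circ(\Omega)]$ and $S\backslash e[\scr K(\Omega)]$.
\end{lem}

\begin{proof}
Use induction on $n$. For $n=1$ both spaces are points. Let $n\ge2$. The space $\bdy\scr K(\Omega)$ is covered by the $n$ closed sets $\scr K_{\Omega\backslash\{\omega\}}$. The intersection of all of them is empty. Any other intersection of them is homeomorphic to $\scr K(E)$ for a non-empty proper subset $E$ of $\Omega$, and so is acyclic. The nerve is therefore the boundary of an $(n-1)$-simplex, and $\Sigma$ has the cohomology of $S^{n-2}$. By Alexander duality, $S\backslash\Sigma$ has exactly two components, and both are acyclic.

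The set $e[\scr K^\circ(\Omega)]=e[\scr K(\Omega)]\backslash\Sigma$ is closed in $S\backslash\Sigma$ by Lemma~\ref{lem:best}(a). It is open and non-empty by Lemmas \ref{lem:open} and~\ref{lem:nonempty}, and it omits $\infty$. So it is one of the two components, and the other is $S\backslash e[\scr K(\Omega)]$. Since the latter is acyclic, Alexander duality shows that $e[\scr K(\Omega)]$ is acyclic as well.
\end{proof}

The next lemma is a consequence of the theorems of P.~A.~Smith, which we use in the form given in \cite[Theorem~4.5 and Corollary~4.6]{BV}: the fixed point set of a homeomorphism of order two of a $\Z_2$-acyclic homology manifold over $\Z_2$ is again a $\Z_2$-acyclic homology manifold over $\Z_2$, and in particular is non-empty and connected. Here homology manifolds have no boundary, and acyclicity refers to Borel--Moore homology with compact supports, $H^c_*$, which agrees with singular homology on open subsets of Euclidean space.

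\begin{lem}\label{lem:smith} Let a finite group $G$, whose order is a power of two, act by homeomorphisms on an acyclic open subset of a Euclidean space. If the set $F$ of points fixed by all of $G$ is compact, then it consists of exactly one point.
\end{lem}

\begin{proof}
There is a chain of subgroups $\{1\}=G_0\subset\dots\subset G_m=G$, each of index two in the next. The group $G_{j+1}/G_j$ acts on the fixed point set of $G_j$, and its fixed points there are those of $G_{j+1}$. By induction, $F$ is a non-empty connected acyclic homology manifold over $\Z_2$, say of dimension $r$. Poincar\'e duality \cite[Section~4.1]{BV} gives $H^c_r(F)\cong H^0_c(F)$, which is non-zero because $F$ is compact. By acyclicity, $r=0$. A connected homology manifold of dimension zero is a point.
\end{proof}

For $k\ge1$, let $\Omega_k$ be the vector space $\Z_2^k$, and let $T_k$ be the group of its translations.

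\begin{lem}\label{lem:lottery} There is exactly one $u_k\in\scr K(\Omega_k)$ that is invariant under $T_k$, and it is invariant under all permutations of $\Omega_k$. There is a non-decreasing function $\ph$ on the dyadic rationals in $[0,1]$ such that
$$
    u_k(A)=\ph(|A|/2^k)
$$
for all $k$ and all $A\subseteq\Omega_k$.
\end{lem}

\begin{proof}
By (C3), the permutations of $\Omega_k$ act on $\scr K(\Omega_k)$ by homeomorphisms, and they preserve regularity. Let $G$ be a transitive group of permutations whose order is a power of two. If $c\in\scr K(\Omega_k)$ is $G$-invariant, then its set of non-null outcomes is non-empty and $G$-invariant, so $c$ is regular. Thus the fixed points of $G$ in $\scr K^\circ(\Omega_k)$ are the same as its fixed points in $\scr K(\Omega_k)$, and they form a compact set. By Lemmas \ref{lem:acyclic} and~\ref{lem:smith}, there is exactly one of them. Taking $G=T_k$, we get $u_k$.

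Fix a non-zero $v\in\Omega_k$, let $\sigma$ be the transposition of $0$ and $v$, and let $G$ be generated by $T_k$ and $\sigma$. This group permutes the pairs $\{y,y+v\}$, and acts on the set of these pairs by translations of the quotient space. The kernel of that action consists of products of transpositions within pairs. So the order of $G$ is a power of two. Hence $G$ fixes some member of $\scr K(\Omega_k)$, and since $T_k\subseteq G$ that member is $u_k$. Thus $\sigma$ fixes $u_k$.

An invertible affine map of $\Omega_k$ normalizes $T_k$. It therefore takes $u_k$ to a $T_k$-invariant member of $\scr K(\Omega_k)$, i.e., to $u_k$. Any two distinct points of $\Omega_k$ are the images of $0$ and $v$ under such a map, so every transposition is conjugate to $\sigma$ by a permutation that fixes $u_k$. Hence all transpositions, and so all permutations, fix $u_k$. It follows that $u_k(A)$ depends only on $|A|$.

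Let $q:\Omega_{k+1}\to\Omega_k$ delete the last coordinate. Every translation of $\Omega_k$ lifts to a translation of $\Omega_{k+1}$, so $q_*u_{k+1}$ is $T_k$-invariant, and therefore equals $u_k$. Since $|q^{-1}[A]|=2|A|$, the displayed formula defines $\ph$ consistently. It is non-decreasing by (C1).
\end{proof}

Our last lemma is a form of the complete class argument of statistical decision theory.

\begin{lem}\label{lem:concave} Let $s$ be a continuous rule such that $c\mapsto s(c)(\omega)$ is strictly concave for each $\omega$. For $p\in\scr P(\Omega)$, let $c_p$ be the unique maximizer of $c\mapsto E_ps(c)$. Then $p\mapsto c_p$ is continuous, and $s$ vindicates $X=\{c_p:p\in\scr P(\Omega)\}$.
\end{lem}

\begin{proof}
Continuity follows from uniqueness and compactness. A forecast that weakly dominates $c_p$ also maximizes $E_ps$, which gives (V1).

Suppose that $d$ is not strictly dominated. The set of those $z\in\R^\Omega$ that satisfy $z\le s(c)$ for some $c$ is convex, and it is disjoint from the open orthant of points exceeding $s(d)$ in every coordinate. A separating linear functional that is bounded below on the orthant has non-negative coefficients, and so we may take it to be $E_p$ for a probability $p$. Then $d=c_p$, so $d\in X$.

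Now if $c\notin X$, then $c$ is strictly dominated, so that $\tau(s(c))>0$. A forecast that is best against $s(c)$ then strictly dominates $c$, and it lies in $X$ by the preceding paragraph. This gives (V2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\scr K$ be vindicable, and either Archimedean or strictly monotone. Take $\ph$ from Lemma~\ref{lem:lottery}, so that $\ph(0)=0$ and $\ph(1)=1$. If $p\in\scr P(\Omega)$ has dyadic values, then for large $k$ there is an $f:\Omega_k\to\Omega$ with $|f^{-1}[A]|=2^kp(A)$ for all $A$. Then $f_*u_k=\ph\circ p$, and so
\begin{equation}\label{eq:incl}
    \ph\circ p\in\scr K(\Omega).
\end{equation}

Let $\alpha=\lim_k\ph(2^{-k})$ and $\beta=\lim_k\ph(1-2^{-k})$. We first show that
\begin{equation}\label{eq:ends}
    \alpha=0\quad\text{and}\quad\beta=1.
\end{equation}
In the Archimedean case, this is immediate on applying the definition to the $u_k$. In the strictly monotone case, let $p_k$ be the probability on $\{1,2,3\}$ with weights $2^{-k}$, $2^{-k}$ and $1-2^{1-k}$. The forecasts $\ph\circ p_k$ converge to a forecast $x$, which is permitted by \eqref{eq:incl} and Lemma~\ref{lem:best}(a). Since $x(\{1\})=\alpha=x(\{1,2\})$, strict monotonicity forces $2$ to be null for $x$. Hence $\alpha=x(\{2\})=0$ and $\beta=x(\{1,3\})=1$.

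Next, fix $t\in(0,1)$, and choose dyadic rationals $a_j<t<b_j$ in $[0,1]$ converging to $t$. Let $q_j$ be the probability on $\{1,2,3\}$ with weights $a_j$, $b_j-a_j$ and $1-b_j$. Passing to a subsequence, assume that $\ph\circ q_j$ converges to a forecast $y$, which is again permitted. By \eqref{eq:ends}, $y(\{2\})=0$ and $y(\{1,3\})=1$. So $2$ is null for $y$ by (C2), and
$$
    \lim_j\ph(a_j)=y(\{1\})=y(\{1,2\})=\lim_j\ph(b_j).
$$
Thus the monotone function $\ph$ has no jump at $t$, and by \eqref{eq:ends} it has none at $0$ or $1$. It therefore extends to a scale, which we also call $\ph$. Since $\scr K(\Omega)$ is closed, \eqref{eq:incl} now holds for all $p\in\scr P(\Omega)$.

It remains to see that every member of $\scr K(\Omega)$ has the form $\ph\circ p$. Use induction on $n=|\Omega|$, the case $n=1$ being trivial. Let $n\ge2$, define $g:\scr P(\Omega)\to S$ by $g(p)=e(\ph\circ p)$, and let $Y$ be the image of $g$. By the induction hypothesis, $\Sigma\subseteq Y\subseteq e[\scr K(\Omega)]$. The map $g$ takes the facet of $\scr P(\Omega)$ on which $p(\{\omega\})=0$ into $e[\scr K_{\Omega\backslash\{\omega\}}]$. So by the nerve theorem and Lemma~\ref{lem:acyclic}, the second map in
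$$
   \tilde H^{n-2}(Y)\longrightarrow\tilde H^{n-2}(\Sigma)\xrightarrow{\ g^*\ }\tilde H^{n-2}(\bdy\scr P(\Omega))\cong\Z_2
$$
is an isomorphism. The composite factors through $\tilde H^{n-2}(\scr P(\Omega))=0$. Hence the first map, which is restriction, is zero. By Alexander duality, so is
$$
   \tilde H_0(S\backslash Y)\longrightarrow\tilde H_0(S\backslash\Sigma).
$$
This says that $S\backslash Y$ lies in a single component of $S\backslash\Sigma$, which must be the one containing $\infty$. By Lemma~\ref{lem:acyclic}, that component is $S\backslash e[\scr K(\Omega)]$. So $Y=e[\scr K(\Omega)]$, and as $e$ is one-to-one we have (b). If $\scr K$ is strictly monotone, then the regularity of the $u_k$ shows that $\ph$ is strictly increasing on the dyadic rationals, and hence everywhere.

Conversely, suppose that (b) holds with a scale $\ph$. Every probability gives some outcome weight at most $1/|\Omega|$, so the continuity of $\ph$ makes $\scr K$ Archimedean. If $\ph$ is strictly increasing, then $\scr K$ is clearly strictly monotone. To construct a scoring rule, let
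$$
    h(x)=\min\{t\in[0,1]:\ph(t)=x\}.
$$
Then $h$ is strictly increasing on $[0,1]$. We have $h(x)<t$ when $x<\ph(t)$ and $h(x)>t$ when $x>\ph(t)$; in particular, $0<h<1$ on $(0,1)$. It follows that
$$
    s(c)(\omega)=\sum_{A\subseteq\Omega}\int_0^{c(A)}(1_A(\omega)-h(x))\,dx
$$
is continuous, truth-directed and strictly concave in $c$, and that
$$
    E_ps(c)=\sum_{A\subseteq\Omega}\int_0^{c(A)}(p(A)-h(x))\,dx
$$
is maximized at $c=\ph\circ p$. By Lemma~\ref{lem:concave}, $s$ vindicates $\scr K(\Omega)$.

Finally, composing any scale that satisfies (b) with the uniform probability on $\Omega_k$ gives a $T_k$-invariant member of $\scr K(\Omega_k)$, which must be $u_k$. This determines the scale on the dyadic rationals, and so it is unique.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fair}]
If the uniform probabilities are permitted, then they are the $u_k$ of Lemma~\ref{lem:lottery}, and so $\ph(t)=t$ for dyadic $t$. In deriving (b), we used the Archimedean condition or strict monotonicity only to obtain \eqref{eq:ends}, which now holds directly. Hence $\scr K=\scr P$. By (C3) and the non-emptiness of $\scr K$ on one-point spaces, $\scr K(\Omega)$ contains the point masses. If it is convex, then it also contains the uniform probability.
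\end{proof}

The two Propositions use a well-known consequence of the Knaster--Kuratowski--Mazurkiewicz lemma~\cite{KKM}: a continuous map of a simplex to itself that takes each face into itself is onto.

\begin{proof}[Proof of Proposition~\ref{prp:poss}]
Let $n=|\Omega|$ and $L=8n2^n$. Put $\lambda_A=L$ if $A$ is a singleton and $\lambda_A=1$ otherwise. For non-empty $A$, write $m_c(A)=\max_{a\in A}c(\{a\})$. Define
$$
  s(c)(\omega)=\sum_A\lambda_A\bigl(8n\,c(A)1_A(\omega)-c(A)^2\bigr)-8n\sum_{\substack{|A|\ge2\\ \omega\notin A}}\max(c(A),m_c(A)).
$$
This is continuous and strictly concave in $c$. The first sum is truth-directed. The second involves only credences of events that are false at $\omega$, and is non-decreasing in these. So $s$ is truth-directed. By Lemma~\ref{lem:concave}, it is enough to show that the forecasts $c_p$ are exactly the possibility measures.

Up to a term independent of $c$, the expectation $E_ps(c)$ is
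$$
   -\sum_A\lambda_A(c(A)-4np(A))^2-8n\sum_{|A|\ge2}(1-p(A))\max(c(A),m_c(A)).
$$
Let $c=c_p$. Clearly $c(\varnothing)=0$. Also $c(\{a\})\le4np(\{a\})$, since otherwise lowering $c(\{a\})$ would increase the expectation. If $p(\{a\})\ge1/(2n)$, then $c(\{a\})=1$, since otherwise raising $c(\{a\})$ would gain at a rate of at least $2L$ in the first term and lose at a rate of at most $L$ in the second. In particular, $m_c(\Omega)=1$.

Let $|A|\ge2$. We have $m_c(A)\le4np(A)$, so if $c(A)<m_c(A)$, then raising $c(A)$ slightly would increase the expectation. If $c(A)>m_c(A)$, then $m_c(A)<1$, and so $p(A)<1/2$. The derivative of the expectation with respect to $c(A)$ is then $-2c(A)+8n(2p(A)-1)<0$, and lowering $c(A)$ would be an improvement. Thus $c(A)=m_c(A)$, and $c_p$ is a possibility measure.

For a possibility measure $c$, let $\nu(c)$ be the probability with weights proportional to the numbers $c(\{a\})$. Since the largest of these numbers is $1$, the map $\nu$ is one-to-one. The map $p\mapsto\nu(c_p)$ is continuous, and it takes each face of $\scr P(\Omega)$ into itself because $c_p(\{a\})\le4np(\{a\})$. So it is onto, and every possibility measure is some $c_p$.
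\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:direct}]
Condition (V1) is immediate. Fix $c\notin\scr P(\Omega)$. For each probability $p$, the numbers
$$
    p(\{\omega\})\max(0,\,s(p)(\omega)-s(c)(\omega)),\qquad\omega\in\Omega,
$$
are non-negative and not all zero. Let $F(p)$ be the probability with weights proportional to them. Then $F$ is continuous and takes each face of $\scr P(\Omega)$ into itself, so $F(p)$ is uniform for some $p$. This $p$ strictly dominates $c$.\footnote{The argument is of the same kind as Levin's construction of a neutral measure~\cite{Levin}. The idea of deriving domination from admissibility by a fixed point argument is Joyce's~\cite{Joyce09}.}
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bredon}
G.~E. Bredon. 1997. \textit{Sheaf Theory}, 2nd ed. Springer.

\bibitem{BV}
M.~R. Bridson and K. Vogtmann. 2011. ``Actions of Automorphism Groups of Free Groups on Homology Spheres and Acyclic Manifolds'', \textit{Commentarii Mathematici Helvetici} 86:73--90. Numbering as in arXiv:0803.2062.

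\bibitem{Cox}
R.~T. Cox. 1946. ``Probability, Frequency and Reasonable Expectation'', \textit{American Journal of Physics} 14:1--13.

\bibitem{deFinetti}
B. de Finetti. 1974. \textit{Theory of Probability}, vol.~1. Wiley.

\bibitem{GNR}
I.~R. Goodman, H.~T. Nguyen and G.~S. Rogers. 1991. ``On the Scoring Approach to Admissibility of Uncertainty Measures in Expert Systems'', \textit{Journal of Mathematical Analysis and Applications} 159:550--594.

\bibitem{Hajek}
A. H\'ajek. 2008. ``Arguments for---or against---Probabilism?'', \textit{British Journal for the Philosophy of Science} 59:793--819.

\bibitem{Joyce98}
J.~M. Joyce. 1998. ``A Nonpragmatic Vindication of Probabilism'', \textit{Philosophy of Science} 65:575--603.

\bibitem{Joyce09}
J.~M. Joyce. 2009. ``Accuracy and Coherence: Prospects for an Alethic Epistemology of Partial Belief'', in F. Huber and C. Schmidt-Petri (eds.), \textit{Degrees of Belief}, 263--297. Springer.

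\bibitem{KKM}
B. Knaster, C. Kuratowski and S. Mazurkiewicz. 1929. ``Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe'', \textit{Fundamenta Mathematicae} 14:132--137.

\bibitem{Levin}
L.~A. Levin. 1976. ``Uniform Tests of Randomness'', \textit{Soviet Mathematics Doklady} 17:337--340.

\bibitem{Lindley}
D.~V. Lindley. 1982. ``Scoring Rules and the Inevitability of Probability'' (with discussion), \textit{International Statistical Review} 50:1--26.

\bibitem{Nielsen}
M. Nielsen. 2022. ``On the Best Accuracy Arguments for Probabilism'', \textit{Philosophy of Science} 89:621--630.

\bibitem{Norton}
J.~D. Norton. 2021. \textit{The Material Theory of Induction}. University of Calgary Press.

\bibitem{PS}
A. Pascoletti and P. Serafini. 1984. ``Scalarizing Vector Optimization Problems'', \textit{Journal of Optimization Theory and Applications} 42:499--524.

\bibitem{Pettigrew}
R. Pettigrew. 2022. ``Accuracy-First Epistemology Without Additivity'', \textit{Philosophy of Science} 89:128--151.

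\bibitem{Predd}
J.~B. Predd, R. Seiringer, E.~H. Lieb, D.~N. Osherson, H.~V. Poor and S.~R. Kulkarni. 2009. ``Probabilistic Coherence and Proper Scoring Rules'', \textit{IEEE Transactions on Information Theory} 55:4786--4792.

\bibitem{PrussA}
A.~R. Pruss. 2021. ``Proper Scoring Rules and Domination'', arXiv:2102.02260.

\bibitem{PrussB}
A.~R. Pruss. 2021. ``Necessary and Sufficient Conditions for Domination Results for Proper Scoring Rules'', arXiv:2103.00085.

\bibitem{Savage}
L.~J. Savage. 1954. \textit{The Foundations of Statistics}. Wiley.

\bibitem{SSK}
T. Seidenfeld, M.~J. Schervish and J.~B. Kadane. 2012. ``Forecasting with Imprecise Probabilities'', \textit{International Journal of Approximate Reasoning} 53:1248--1261.

\bibitem{Spanier}
E.~H. Spanier. 1966. \textit{Algebraic Topology}. McGraw-Hill.
\end{thebibliography}

\end{document}
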